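\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Tr}{Tr}

\title{A Sector-Dependent Stabilizer Formalism for\\ Operator Algebra Quantum Error Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the stabilizer formalism of Dauphinais, Kribs and Vasmer by giving each sector of a hybrid classical-quantum code its own stabilizer and gauge groups, and we characterize all correctable errors, Pauli or not. We then determine what the extension gains. Consider codes of distance $d$ with $M$ sectors of dimension $K>1$, on $n$ sites of dimension $q=p^e$. Every code of the earlier formalism obeys $KM\le q^{n-d+1}/p^{d-1}$, and this bound is attained. The new codes reach $(1-o(1))\,q^{n-d+1}$ as $q$ and then $n$ grow, which is optimal among all hybrid codes. For systems of qubits the gain is thus a factor $2^{d-1}$. This follows from a Kraft-type inequality for the protected algebra, which is necessary and, at every fixed length, asymptotically sufficient. At distance two we obtain a bound on all hybrid codes and meet it with equality. We also obtain unbounded gains when each site is a single qudit of large prime dimension.
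\end{abstract}

\section{Introduction}

Operator algebra quantum error correction (OAQEC) \cite{BKK} treats subspace codes, subsystem codes and hybrid classical-quantum codes on the same footing. The protected object is a direct sum of matrix algebras. The choice of a summand, or \emph{sector}, carries a classical message, and each sector carries a quantum system \cite{Kup}.

Dauphinais, Kribs and Vasmer \cite{DKV} brought the stabilizer formalisms of Gottesman \cite{Got} and Poulin \cite{Pou} to this setting, and characterized the Pauli errors that their codes correct. Their construction contains the hybrid codes of \cite{GLZ,NK1}. It has since been extended to entanglement-assisted codes \cite{Nad} and to hybrid Clifford codes \cite{EKN}. In all of these constructions the sectors are translates of one base code by elements of the error group. We call the codes of \cite{DKV} \emph{uniform}.

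Little seems to be known about the cost of uniformity. Nemec and Klappenecker \cite{NK1} gave an example, of distance one, with two inequivalent stabilizer sectors. They observed that every hybrid code known to improve on the elementary constructions was a hybrid stabilizer code, and hence uniform. Mamindlapally and Winter \cite{MW} proved entropic Singleton bounds for all hybrid codes. Most recently, Salzmann and Singh \cite{SS} began a general study of which algebras can be transmitted exactly through given noise.

Here we let the stabilizer and gauge groups depend on the sector. Theorem~\ref{thm:ec} characterizes the correctable errors of these codes and contains the error correction theorems of \cite{DKV}. Our main results concern code parameters. Take $n$ sites, each made of $e$ qudits of prime dimension $p$, and put $q=p^e$. For codes of distance $d$ with $M$ sectors of dimension $K>1$, we prove the following.
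\begin{itemize}
\item Uniform codes satisfy $KM\le q^{n-d+1}/p^{d-1}$ (Theorem~\ref{thm:uniform}), and this is sharp.
\item A single linear inequality decides, asymptotically in $q$, which algebras the new codes can protect (Theorem~\ref{thm:kraft}). For large $n$ they recover the whole factor $p^{d-1}$ and approach the bound $q^{n-d+1}$, which no hybrid code can exceed (Corollary~\ref{cor:gain}).
\item Every hybrid code of distance two satisfies $KM\le nq^{n-1}/(n+2+\log_2K)$, and infinitely many of the new codes attain equality (Theorem~\ref{thm:two}).
\item For $e=1$ and $n=p$, the redundancy $n-\log_p(KM)$ can be lowered from the uniform optimum $2(d-1)$ to $\lfloor 3(d-1)/2\rfloor+o(1)$ (Theorem~\ref{thm:prime}).
\end{itemize}

Section~2 fixes notation. The codes are constructed in Section~3, and the error correction theorem is proved in Section~4. Section~5 contains the bounds and the optimal codes, Section~6 treats single-qudit sites, and Section~7 records what remains open.

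\section{Preliminaries}

Let $\cH$ be a finite tensor power of $\mathbb C^p$. In Sections~2--4 the integer $p\ge2$ is arbitrary, and afterwards it is prime. Put $\omega=e^{2\pi i/p}$. The Pauli group $\cP$ is generated by the scalar group $\Omega=\langle e^{\pi i/p}I\rangle$ and the operators $X\ket{x}=\ket{x+1}$, $Z\ket{x}=\omega^x\ket{x}$ on each qudit. Its elements span $\cB(\cH)$ and commute up to scalars. Those outside $\Omega$ have trace zero.

A \emph{stabilizer group} is an abelian subgroup $\cS\subseteq\cP$ with $\cS\cap\Omega=\{I\}$. Its fixed space $C$ has projection $P=|\cS|^{-1}\sum_{s\in\cS}s$, and its normalizer $\cN(\cS)$ equals its centralizer. The \emph{syndrome} of $g\in\cP$ is the character $s\mapsto s^{-1}g^{-1}sg$ of $\cS$, and $gC$ is the joint eigenspace for this character. The syndrome map is a homomorphism with kernel $\cN(\cS)$. It maps onto the character group of $\cS$, because only scalars commute with all of $\cP$.

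Let $C_i=A_i\otimes B_i$ be mutually orthogonal subspaces of $\cH$ with projections $P_i$. By \cite{BKK}, the algebra $\bigoplus_i I_{A_i}\otimes\cB(B_i)$ is correctable for errors $\{E_\mu\}$ if and only if each product $E=E_\mu^\dagger E_\nu$ satisfies
\begin{equation}\label{eq:oa}
P_iEP_j=0\quad(i\ne j),\qquad P_iEP_i\in\cB(A_i)\otimes I_{B_i}.
\end{equation}

Suppose the system is divided into $n$ \emph{sites} of dimension $q$, indexed by $[n]=\{1,\dots,n\}$. We say that a code has \emph{distance} $d$ if (\ref{eq:oa}) holds for every operator $E$ acting on at most
\[
\delta:=d-1
\]
sites. Thus ``distance $d$'' means distance at least $d$, and we always take $d\ge2$. By linearity it is enough to test Pauli operators. A \emph{general hybrid code} is any family of mutually orthogonal subspaces $C_i$, with trivial $A_i$ and with no stabilizer structure assumed.

\section{Sector-Dependent Code Construction}

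\subsection{Sectors}

A \emph{sector} is a stabilizer subsystem code, as in \cite{Pou,DKV}. It consists of a stabilizer group $\cS_i$ and a gauge group $\cG_i$, with $\Omega\cS_i\subseteq\cG_i\subseteq\cN(\cS_i)$, such that the fixed space factors as $C_i=A_i\otimes B_i$ and
\begin{equation}\label{eq:gauge}
\operatorname{span}\{gP_i: g\in\cG_i\}=\cB(A_i)\otimes I_{B_i}.
\end{equation}
We write $K_i=\dim B_i$. No relation is assumed between the groups of different sectors.

\subsection{Transition Cosets}

Two sectors are compared through the stabilizers that they share up to a phase. Define
\[
\cS_{ij}=\cS_i\cap\Omega\cS_j,\qquad
\cN_{ij}=\{g\in\cP:\ \cS_{ij}\subseteq g\cS_jg^{-1}\}.
\]
In particular $\cN_{ii}=\cN(\cS_i)$. The next lemma is a version for codes of the standard overlap calculation for stabilizer states \cite{AG}.

\begin{lemma}\label{lem:coset}
The set $\cN_{ij}$ is a single coset of $\cN(\cS_{ij})$. For $g\in\cP$, we have $P_igP_j\ne0$ if and only if $g\in\cN_{ij}$.
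\end{lemma}

\begin{proof}
Since $\Omega g\cS_jg^{-1}=\Omega\cS_j$, each $s\in\cS_{ij}$ can be written uniquely as $\chi_g(s)s'$ with $\chi_g(s)$ a scalar and $s'\in g\cS_jg^{-1}$. The map $\chi_g$ is a character of $\cS_{ij}$, and it is trivial exactly when $g\in\cN_{ij}$. Expanding the two projections and dropping the traceless terms gives
\[
\|P_igP_j\|_2^2=\Tr(P_i\,gP_jg^{-1})
=\frac{\dim\cH}{|\cS_i||\cS_j|}\sum_{s\in\cS_{ij}}\chi_g(s).
\]
This is nonzero exactly when $\chi_g$ is trivial.

Next, $g\in\cN_{ij}$ if and only if $g^{-1}sg=\chi_I(s)^{-1}s$ for all $s\in\cS_{ij}$. This prescribes the syndrome of $g$ with respect to $\cS_{ij}$, and so defines one coset of $\cN(\cS_{ij})$.
\end{proof}

\begin{definition}
A \emph{sector-dependent stabilizer code} is a family of sectors $(\cS_i,\cG_i)$ with $I\notin\cN_{ij}$ for all $i\ne j$. Its algebra is $\bigoplus_iI_{A_i}\otimes\cB(B_i)$. The code is \emph{uniform} if $\cS_i=g_i\cS g_i^{-1}$ and $\cG_i=\cG$, for one sector $(\cS,\cG)$ and some $g_i\in\cP$.
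\end{definition}

By Lemma~\ref{lem:coset}, the condition $I\notin\cN_{ij}$ says that the sectors are orthogonal. For a uniform code we have $\cS_{ij}=\cS_i$, and hence
\begin{equation}\label{eq:unif}
\cN_{ij}=g_i\,\cN(\cS)\,g_j^{-1}.
\end{equation}
The $g_i$ then lie in distinct cosets of $\cN(\cS)$, so the uniform codes are those of \cite{DKV}.

\subsection{Motivating Examples}

Every algebra $\bigoplus_i I_{p^{r_i}}\otimes M_{p^{k_i}}$ occurs. In sector $i$, write $i$ in the computational basis on some flag qudits, take $r_i$ further qudits as gauge and $k_i$ as logical, and fix the rest in $\ket0$. A uniform code, in contrast, has identical summands. The following example shows that the extension is useful even when the summands are identical.

\begin{example}\label{ex:qutrit}
Divide six qutrits into two triples. Choose one triple to be classical, and put it in a basis state $\ket c$ with $\sigma=c_1+c_2+c_3\ne0$ in $\F_3$. On the other triple take the $[\![3,1,2]\!]_3$ code on which $Z^{\otimes3}=1$ and $X^{\otimes3}=\omega^\sigma$. This gives $2\cdot18=36$ sectors of dimension $3$.

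No single-qutrit Pauli operator connects two sectors. If they have the same classical triple, such an operator would have to change one entry of $c$. Then $\sigma$ changes, and the untouched operator $X^{\otimes3}$ separates the sectors. If they have different classical triples, then the eigenvalues of $Z^{\otimes3}$ differ on both triples, and the error affects only one.

So the code has distance $2$ and $KM=108$. By Theorem~\ref{thm:uniform} below, uniform codes of distance $2$ on six qutrits with $K>1$ have $KM\le81$.
\end{example}

\section{Error Correction Theorem}

Define the \emph{forbidden sets} of a code by
\[
\cF_{ii}=\cN(\cS_i)\setminus\cG_i,\qquad \cF_{ij}=\cN_{ij}\quad(i\ne j).
\]

\begin{theorem}\label{thm:ec}
A sector-dependent stabilizer code is correctable for errors $\{E_\mu\}\subseteq\cB(\cH)$ if and only if
\begin{equation}\label{eq:general}
\sum_{s\in\cS_i}\sum_{s'\in\cS_j}\Tr\big((sgs')^\dagger E_\mu^\dagger E_\nu\big)=0
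\qquad\text{for all }\mu,\nu,i,j\text{ and all }g\in\cF_{ij}.
\end{equation}
For errors $\{E_\mu\}\subseteq\cP$, this holds if and only if, for all $\mu,\nu$,
\begin{equation}\label{eq:pauli}
E_\mu^\dagger E_\nu\notin\bigcup_i\big(\cN(\cS_i)\setminus\cG_i\big)\ \cup\ \bigcup_{i\ne j}\cN_{ij}.
\end{equation}
\end{theorem}

\begin{proof}
Put $E=E_\mu^\dagger E_\nu$. The sum in (\ref{eq:general}) is $|\cS_i||\cS_j|$ times the Hilbert--Schmidt inner product of $P_igP_j$ with $P_iEP_j$. By Lemma~\ref{lem:coset}, the operators $P_igP_j$ with $g\in\cN_{ij}$ span $P_i\cB(\cH)P_j$. So for $i\ne j$, condition (\ref{eq:general}) says that $P_iEP_j=0$.

Now let $i=j$. If $g\in\cF_{ii}$ and $g'\in\cG_i$, then $g^\dagger g'\notin\Omega\cS_i$, so $\Tr(P_ig^\dagger g')=0$. With (\ref{eq:gauge}), this gives the orthogonal decomposition
\[
P_i\cB(\cH)P_i=\big(\cB(A_i)\otimes I_{B_i}\big)\oplus\operatorname{span}\{gP_i:g\in\cF_{ii}\}.
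\]
Hence (\ref{eq:general}) says that $P_iEP_i$ lies in the first summand. Thus (\ref{eq:general}) is equivalent to (\ref{eq:oa}).

Finally, let $E\in\cP$. If $E\in\cF_{ij}$, then (\ref{eq:general}) fails for $g=E$, since $P_iEP_j\neq0$. If $E$ is in no forbidden set, then its off-diagonal blocks vanish by Lemma~\ref{lem:coset}. Moreover, for each $i$, either $E\in\cG_i$ or $P_iEP_i=0$. So (\ref{eq:oa}) holds.
\end{proof}

\begin{remark}
Substituting (\ref{eq:unif}) into (\ref{eq:pauli}) gives Theorems~2 and~4 of \cite{DKV}. In general, a code has distance $d$ exactly when every forbidden operator acts on at least $d$ sites.
\end{remark}

\section{Bounds and Optimal Codes}

From now on $p$ is prime, and each site consists of $e$ qudits, so $q=p^e$. We may fix each gauge subsystem in a stabilizer state. This preserves the dimensions $K_i$ and the distance. It also preserves uniformity if we fix the gauge of the base code and then translate. We therefore assume that all $A_i$ are trivial.

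\subsection{The Cost of a Sector}

For a subspace $C$ with projection $P$ and a set $J$ of sites, let $R_C(J)$ be the rank of the marginal $\Tr_{J^c}P$. Write $\cB_J$ for the algebra of operators acting on $J$. We call $J$ a \emph{$\delta$-set} if $|J|=\delta$, and put $N=\binom n\delta$.

\begin{lemma}\label{lem:pack}
For a general hybrid code of distance $d$ and a $\delta$-set $J$, the span $\cB_JC_i$ has dimension $K_iq^\delta R_{C_i}(J)$. Moreover,
\begin{equation}\label{eq:pack}
\sum_iK_i\,R_{C_i}(J)\le q^{n-\delta}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau=\Tr_{J^c}P_i/K_i$. For $E,E'\in\cB_J$ and $\psi,\psi'\in C_i$, condition (\ref{eq:oa}) gives
\[
\langle E\psi,E'\psi'\rangle=\Tr(\tau E^\dagger E')\,\langle\psi,\psi'\rangle.
\]
The form $\Tr(\tau E^\dagger E')$ on $\cB_J$ has rank $q^\delta\operatorname{rank}\tau$, which proves the first claim. The spaces $\cB_JC_i$ are mutually orthogonal by (\ref{eq:oa}), so their dimensions sum to at most $q^n$.
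\end{proof}

We also use entropies. For a subspace code of dimension $K$ and distance $d$, let $h(J)$ be the von Neumann entropy of the marginal of $P/K$ on $J$. A purifying reference system is uncorrelated with any $\delta$ sites, so
\begin{equation}\label{eq:ent}
h(J^c)=\log K+h(J)\qquad(|J|\le\delta).
\end{equation}
This identity underlies the entropic proofs of the quantum Singleton bound \cite{CC,GHW}. We combine it with the integrality of stabilizer entropies.

\subsection{Uniform Codes}

\begin{theorem}\label{thm:uniform}
Every stabilizer code $C$ of distance $d$ and dimension $K>1$ has a $\delta$-set $J$ with $R_C(J)\ge p^\delta$. Consequently, a uniform code of distance $d$ with $M$ sectors of dimension $K>1$ satisfies
\[
KM\le q^{n-\delta}/p^{\delta}.
\]
\end{theorem}

\begin{proof}
Take logarithms to base $p$. Each marginal of $P$ is proportional to a stabilizer projection, so $h(J)=\log_pR_C(J)$ is an integer.

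Given $Y\subseteq[n]$, build $J\subseteq Y$ greedily. Start from the empty set, and add sites of $Y$ that increase $h$, until $|J|=\delta$ or no such site remains. If the process reaches size $\delta$, then $h(J)\ge\delta$ and we are done. Otherwise strong subadditivity gives
\[
h(Y')-h(J)\le\sum_{a\in Y'\setminus J}\big(h(J\cup\{a\})-h(J)\big)\le0
\qquad\text{whenever }J\subseteq Y'\subseteq Y.
\]
Run the process with $Y=[n]$ to get $J$, and then with $Y=J^c$ to get $J'$. Suppose both runs stop early. Since $J\subseteq (J')^c$, equation (\ref{eq:ent}) yields
\[
\log K+h(J')=h((J')^c)\le h(J),\qquad \log K+h(J)=h(J^c)\le h(J').
\]
Adding these contradicts $K>1$.

Pauli operators do not change the ranks of marginals. So in a uniform code one set $J$ serves for all sectors, and (\ref{eq:pack}) gives the bound.
\end{proof}

For $e=1$ the bound reads $KM\le p^{n-2d+2}$. A Singleton bound for hybrid stabilizer codes, allowing separate classical and quantum distances, was conjectured in \cite{NK2}.

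\begin{remark}
Some loss persists whenever the sectors are images of one subspace $C$, with $K>1$, under tensor products of single-site unitaries. This covers hybrid Clifford codes whose error group acts site by site. Suppose $h$ vanished on all $\delta$-sets. The inequality $h(J\setminus J')+h(J'\setminus J)\le h(J)+h(J')$ would then make every site pure, forcing $K=1$. So some $R_C(J)$ is at least $2$, and $KM\le q^{n-\delta}/2$.
\end{remark}

\subsection{Combining Different Stabilizer Groups}

A uniform code pays for the largest value of $R_C(J)$. Sectors with different stabilizer groups can be expensive on different sets $J$, and we show that they need only pay the average.

The tool is a classical register that reveals an independently chosen label for each erased set $J$, at the total price of one label. Its use of cosets of a hyperplane follows the idea of the block spreading constructions of Wilson and Blanchard in design theory \cite{Wil,Bla}.

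\begin{lemma}\label{lem:label}
Let $1\le\delta<n$, and let $F$ be a field of order $\lambda>n$. Consider words of length $n$ over the alphabet $F^N$. There are an $F$-linear code $W$ and linear functionals $f_J$ on words, one for each $\delta$-set $J$, such that:
\begin{enumerate}
\item[(a)] $|W|=\lambda^{N(n-\delta)-1}$, and every nonzero word of $W$ has weight greater than $\delta$;
\item[(b)] $f_J$ vanishes on $W$ and does not depend on the symbols in $J$;
\item[(c)] the map $w\mapsto(f_J(w))_J$ is onto $F^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha\in F^n$ with distinct entries, put $\theta(\alpha)=(\prod_{a\in J}\alpha_a)_J\in F^N$. These vectors span $F^N$. Otherwise a nonzero multilinear polynomial would vanish at every such $\alpha$. Its product with $\prod_{a<a'}(x_a-x_{a'})$ would be a nonzero polynomial vanishing on $F^n$, of degree at most $n<\lambda$ in each variable, which is impossible. Choose $\alpha^{(1)},\dots,\alpha^{(N)}$ so that the $\theta(\alpha^{(\ell)})$ form a basis.

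Write a word as $w=(w_{a,\ell})$, with $a\in[n]$ and $\ell\in[N]$, and set
\[
\eta_{\ell,u}(w)=\sum_a(\alpha^{(\ell)}_a)^u\,w_{a,\ell}\qquad(0\le u\le\delta).
\]
These functionals are linearly independent, by the Vandermonde determinant. Define $W$ by the $N\delta+1$ equations
\[
\eta_{\ell,u}=0\quad(\ell\in[N],\ 0\le u<\delta),\qquad \sum_\ell\eta_{\ell,\delta}=0.
\]
This gives the stated size. The first group of equations has no nonzero solution supported on $\delta$ sites, so (a) holds. Now put
\[
f_J(w)=\sum_\ell\sum_aw_{a,\ell}\prod_{a'\in J}\big(\alpha^{(\ell)}_a-\alpha^{(\ell)}_{a'}\big).
\]
The coefficients with $a\in J$ are zero. Expanding the products writes $f_J$ as $\sum_\ell\eta_{\ell,\delta}$ plus a combination of the $\eta_{\ell,u}$ with $u<\delta$. This proves (b).

Finally, choose $w$ with $\eta_{\ell,u}(w)=0$ for $u\ge1$ and with arbitrary values $\eta_{\ell,0}(w)$. Then $(f_J(w))_J=(-1)^\delta\sum_\ell\eta_{\ell,0}(w)\,\theta(\alpha^{(\ell)})$, which proves (c).
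\end{proof}

We use the label $f_J$ to supply the identity of the stabilizer group, together with the part of the syndrome that is lost when $J$ is erased.

\begin{proposition}\label{prop:lift}
Let $C^{(1)},\dots,C^{(T)}$ be stabilizer codes of distance $d$ on $n>\delta$ sites of dimension $q_0$, a power of $p$. We call them \emph{seeds}, and allow repetitions. Let $\lambda>n$ be a power of $p$ with
\begin{equation}\label{eq:load}
q_0^\delta\sum_{t=1}^TR_{C^{(t)}}(J)\le\lambda\qquad\text{for every $\delta$-set }J.
\end{equation}
Then for every power $q\ge q_0\lambda^{N+1}$ of $p$, there is a sector-dependent stabilizer code of distance $d$ on $n$ sites of dimension $q$ with the following property. Seed $t$ contributes sectors of dimension $\dim C^{(t)}$ whose dimensions sum to
\[
\Delta=q_0^\delta\,q^{n-\delta}/\lambda.
\]
If all seeds are equal, the code is uniform.
\end{proposition}

\begin{proof}
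The syndromes $\sigma$ of seed $t$ form a vector space over $\F_p$. The corresponding translates $C^{(t)}_\sigma$ have total dimension $q_0^n$. Let $V_{t,J}$ be the subspace of syndromes of Pauli operators on $J$. Since $\cB_JC^{(t)}=\bigoplus_{\sigma\in V_{t,J}}C^{(t)}_\sigma$, Lemma~\ref{lem:pack} gives $|V_{t,J}|=q_0^\delta R_{C^{(t)}}(J)$.

Choose a linear projection $\pi_{t,J}$ of the syndrome space onto $V_{t,J}$. By (\ref{eq:load}), there is an injection $\iota_J$ of $\{(t,v):v\in V_{t,J}\}$ into the field $F$ of order $\lambda$. By Lemma~\ref{lem:label}(c), each pair $(t,\sigma)$ has a word $w_{t,\sigma}$ with
\[
f_J(w_{t,\sigma})=\iota_J(t,\pi_{t,J}\sigma)\qquad\text{for every }J.
\]
Add to each site a register of qudits whose computational basis is indexed by $F^N$. Take as sectors the stabilizer codes
\[
C^{(t)}_\sigma\otimes\ket w,\qquad w\in w_{t,\sigma}+W,
\]
for all $t$ and $\sigma$. Each of them has distance $d$.

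Suppose that a Pauli operator on a $\delta$-set $J$ has a nonzero block between the sectors $(t,\sigma,w)$ and $(t',\sigma',w')$. Then $w$ and $w'$ agree outside $J$. By Lemma~\ref{lem:label}(b), $f_J(w_{t,\sigma})=f_J(w_{t',\sigma'})$. Hence $t=t'$ and $\pi_{t,J}(\sigma-\sigma')=0$. The block on the seed register is also nonzero, so $\sigma-\sigma'\in V_{t,J}$. Therefore $\sigma=\sigma'$. Now $w-w'$ is a word of $W$ supported on $J$, so $w=w'$. Thus the sectors are orthogonal and the code has distance $d$.

The sites have dimension $q=q_0\lambda^N$, and each seed contributes total dimension $q_0^n|W|=\Delta$. For $q=q_0\lambda^Nq_1$ with $q_1\ge\lambda$, tensor every sector with every word of a classical Reed--Solomon code of length $n$ and distance $d$ over $\F_{q_1}$. This keeps the distance and multiplies the number of sectors by $q_1^{n-\delta}$.

If the seeds all equal $C$, then every sector is a Pauli translate of $C\otimes\ket0$, so the code is uniform.
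\end{proof}

\subsection{A Kraft Inequality for the Protected Algebra}

Fix $p$, $d$ and $n\ge2\delta+1$. For $k\ge0$, define
\[
\rho_k=\min_C\ \frac1N\sum_{|J|=\delta}R_C(J).
\]
Here $C$ ranges over stabilizer codes of dimension $p^k$ and distance $d$ on $n$ sites, with any number of qudits per site.

Such codes exist. Take a $[\![2\delta+1,1,d]\!]$ quantum Reed--Solomon code over a large extension of $\F_p$ \cite{GBR}, fix the surplus logical qudits, and pad with sites in the state $\ket0$. The minimum is attained because the sum is a positive integer. Note that $\rho_0=1$, and that $\rho_k$ does not depend on $q$.

\begin{theorem}\label{thm:kraft}
Fix also $\kappa\ge0$. There is a constant $c=c(p,n,d,\kappa)$ such that the following hold for every $q=p^e$ and all nonnegative integers $m_0,\dots,m_\kappa$, not all zero. Put
\[
\mathcal A=\bigoplus_{k=0}^\kappa (M_{p^k})^{\oplus m_k},\qquad \Phi=\sum_{k=0}^\kappa m_k\,p^k\rho_k.
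\]
\begin{enumerate}
\item[(a)] If a sector-dependent stabilizer code of distance $d$ on $n$ sites of dimension $q$ has algebra isomorphic to $\mathcal A$, then $\Phi\le q^{n-\delta}$.
\item[(b)] If $\Phi\le\big(1-c\,q^{-1/(N+1)}\big)q^{n-\delta}$, then such a code exists.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is the average of (\ref{eq:pack}) over $J$.

For (b), choose a code attaining $\rho_k$ for each $k\le\kappa$. Pad these codes with qudits in the state $\ket0$ to a common site dimension $q_0$. This does not change their ranks. Put $c_0=q_0^\delta\,n!\sum_k\rho_k$, and let $\lambda$ be the largest power of $p$ with $q_0\lambda^{N+1}\le q$. Then $\lambda>p^{-1}(q/q_0)^{1/(N+1)}$. So for a large enough $c$, the hypothesis implies that $\lambda$ exists, that $\lambda>n$, and that $\Phi\le(1-c_0/\lambda)q^{n-\delta}$.

Let $\Delta=q_0^\delta q^{n-\delta}/\lambda$ and $u_k=\lceil m_kp^k/(n!\,\Delta)\rceil$. As seeds, take $u_k$ copies of each of the $n!$ site permutations of the $k$th code. For any fixed $J$, the ranks of these $n!$ codes sum to $n!\rho_k$. Hence the left side of (\ref{eq:load}) is
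\[
q_0^\delta\,n!\sum_ku_k\rho_k\le\frac{q_0^\delta\Phi}{\Delta}+c_0=\frac{\lambda\Phi}{q^{n-\delta}}+c_0\le\lambda.
\]
Proposition~\ref{prop:lift} gives a code with $u_kn!\Delta/p^k\ge m_k$ sectors of dimension $p^k$. Discard the surplus sectors.
\end{proof}

Fix $K=p^k$. Let $M_{\rm unif}$, $M_{\rm sec}$ and $M_{\rm gen}$ be the largest numbers of $K$-dimensional sectors in uniform, sector-dependent and general hybrid codes of distance $d$, respectively.

\begin{corollary}\label{cor:gain}
Suppose there is a $[\![b,k,d]\!]_p$ stabilizer code with $k\ge1$ and $b\le n$. Then
\[
KM_{\rm unif}=\frac{q^{n-\delta}}{p^\delta}\quad\text{for all large }e,
\qquad
\lim_{e\to\infty}\frac{KM_{\rm sec}}{q^{n-\delta}}=\frac1{\rho_k}\ge\Big(1+\frac{(p-1)b}{n}\Big)^{-\delta}.
\]
In particular, for all $p$, $k\ge1$ and $d\ge2$,
\[
\lim_{n\to\infty}\lim_{e\to\infty}\frac{M_{\rm sec}}{M_{\rm unif}}=p^{d-1},
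\qquad
\lim_{n\to\infty}\liminf_{e\to\infty}\frac{M_{\rm sec}}{M_{\rm gen}}=1.
\]
\end{corollary}

\begin{proof}
Place the given code on a set $Y$ of $b$ sites, with one qudit per site, and put $\ket0$ elsewhere. The resulting code $C$ has $R_C(J)\le p^{|J\cap Y|}\le p^\delta$. For a large power $\lambda$ of $p$, apply Proposition~\ref{prop:lift} to $\lambda/p^{2\delta}$ copies of $C$. This gives a uniform code of total dimension $q^{n-\delta}/p^\delta$, matching Theorem~\ref{thm:uniform}.

The quantum Singleton bound gives $n\ge2\delta+1$, so the limit $1/\rho_k$ follows from Theorem~\ref{thm:kraft}. A uniformly random $\delta$-set $J$ satisfies
\[
\rho_k\le\mathbb E\,p^{|J\cap Y|}=\sum_{v=0}^\delta(p-1)^v\binom\delta v\frac{\binom bv}{\binom nv}\le\Big(1+\frac{(p-1)b}n\Big)^\delta.
\]
A suitable $b$ exists for every $p,k,d$, and $\rho_k\ge1$, so $\rho_k\to1$ as $n\to\infty$. Finally, $KM_{\rm gen}\le q^{n-\delta}$ by (\ref{eq:pack}).
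\end{proof}

For example, take $p=2$, $k=1$, $d=3$ and $n=20$. The five-qubit code gives $\rho_1\le1+\frac12+\frac1{19}$. So $KM_{\rm sec}>0.64\,q^{18}$ for large $q$, while $KM_{\rm unif}=0.25\,q^{18}$. Asymptotically good qubit codes \cite{CS} have $b=O(d)$ for $k=1$. With $n=2b$, they give a limiting ratio $M_{\rm sec}/M_{\rm unif}$ of at least $(4/3)^{d-1}$, which is exponential in the number of sites.

\subsection{Exactly Optimal Codes of Distance Two}

\begin{theorem}\label{thm:two}
For any site dimension $q$, a general hybrid code of distance $2$ with all $K_i\ge2$ satisfies
\[
\sum_iK_i\,(n+2+\log_2K_i)\le n\,q^{n-1}.
\]
Let $k\ge2$ be even and $n=(k+2)(2^r-1)$ with $r\ge1$. For every sufficiently large power $q$ of $2$, equality is attained by a sector-dependent stabilizer code with all $K_i=2^k$.
\end{theorem}

\begin{proof}
Fix a sector of dimension $K$, and measure entropy in bits. Let $a,a'$ be two sites with the largest ranks. By (\ref{eq:ent}) and subadditivity,
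\[
\log_2K+h(a)\le h(a')+\sum_{x\ne a,a'}h(x),
\]
and the same holds with $a$ and $a'$ exchanged. Adding the two gives
\[
\log_2K\le\sum_{x\ne a,a'}\log_2R(x)\le\sum_{x\ne a,a'}(R(x)-1).
\]
Some $R(x)$ in this sum is at least $2$, and therefore so are $R(a)$ and $R(a')$. Hence $\sum_xR(x)\ge n+2+\log_2K$. Summing (\ref{eq:pack}) over all sites proves the bound.

For equality, divide the sites into $L=2^r-1$ blocks of size $k+2$. For each block, take the seed with the $[\![k+2,k,2]\!]_2$ code on that block and $\ket0$ elsewhere. At each site the ranks of these $L$ seeds sum to $L+1=2^r$. Repeat each seed $\lambda/2^{r+1}$ times, for a large power $\lambda$ of $2$. Then (\ref{eq:load}) holds with equality, and Proposition~\ref{prop:lift} gives total dimension
\[
\frac{L}{L+1}\,q^{n-1}=\frac{n\,q^{n-1}}{n+k+2}.\qedhere
\]
\end{proof}

Without entanglement assistance, the bounds of \cite{MW} give $KM\le q^{n-\delta}K^{-\delta/(n-2\delta)}$. For $n=12$, $d=2$ and $K=4$, this is about $0.87\,q^{11}$. For large powers $q$ of $2$, the best uniform codes have $KM=\frac12q^{11}$. Theorem~\ref{thm:two} shows that the optimum over all hybrid codes is exactly $\frac34q^{11}$.

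\section{Single-Qudit Sites}

The constructions of Section~5 use many qudits per site. We now take $e=1$, so that distance counts individual qudits. Uniform codes with $K>1$ then have $KM\le p^{n-2\delta}$.

\begin{theorem}\label{thm:prime}
Fix $k\ge1$ and $d\ge2$. Put $b=k+2\delta$ and $K=p^k$, and let $p\to\infty$ through primes.
\begin{enumerate}
\item[(a)] For fixed $n\ge b$,
\[
\binom n\delta\Big/\binom b\delta^2-o(1)\ \le\ \frac{KM_{\rm sec}}{p^{n-2\delta}}\ \le\ \binom n\delta .
\]
Thus the best gain over uniform codes has order $n^{d-1}$.
\item[(b)] For $n=p$ large, $KM_{\rm sec}\ge c\,p^{n-\lfloor3\delta/2\rfloor}$, where $c>0$ depends only on $k$ and $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bound follows by summing (\ref{eq:pack}) over $J$ and applying the first assertion of Theorem~\ref{thm:uniform} to each sector.

\emph{The sectors.} Choose distinct $\alpha_1,\dots,\alpha_n\in\F_p$, and let $\Gamma=(\alpha_a^u)$, $0\le u<\delta$, be the $\delta\times n$ Vandermonde matrix. For a \emph{block} $Y$ of $b$ sites, let $\Gamma_Y$ consist of the columns in $Y$. Let $U_Y\subseteq\F_p^Y$ consist of the evaluations of polynomials of degree less than $\delta+k$. Let $C_Y$ have $X$-type stabilizers given by the rows of $\Gamma_Y$ and $Z$-type stabilizers given by $U_Y^\perp$. Both $U_Y$ and $\ker\Gamma_Y$ have minimum weight $\delta+1$, so $C_Y$ is a $[\![b,k,d]\!]_p$ code. For $c\in\F_p^{Y^c}$ and $y\in\F_p^Y$, put
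\[
C(Y,c,y)=X^yZ^zC_Y\otimes\ket c,\qquad\text{where }\Gamma_Yz=-\Gamma_{Y^c}c.
\]

Suppose that $X^uZ^v$ has a nonzero block from $C(Y,c,y)$ to $C(Y,c',y')$, with $c\ne c'$. Then $u_{Y^c}=c'-c$, and the $X$-type stabilizers force $\Gamma_Yv_Y=-\Gamma_{Y^c}(c'-c)$. So $(v_Y,u_{Y^c})$ is a nonzero word of $\ker\Gamma$, and the error has weight at least $d$.

Each block therefore supplies total dimension $p^{n-2\delta}$, with $y$ chosen freely for each $c$. (One block alone gives an optimal uniform code.) It remains to separate different blocks. In the computational basis, $C(Y,c,y)$ is supported on $(y+U_Y)\times\{c\}$. It suffices that supports from different blocks be at Hamming distance greater than $\delta$.

\emph{Part (a).} Let $\mathcal Y$ be a maximal family of blocks meeting pairwise in fewer than $\delta$ sites. Each member excludes at most $\binom b\delta\binom{n-\delta}{b-\delta}$ blocks, so $|\mathcal Y|\ge\binom n\delta/\binom b\delta^2$.

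Consider an unordered pair of distinct blocks $Y,Y'\in\mathcal Y$ and a $\delta$-set $J$. The set $(Y\cup Y')\setminus J$ has at least $2(\delta+k)+1$ sites. So it supports a nonzero vector $\xi$ orthogonal to both $U_Y$ and $U_{Y'}$, extended by zeros. The value $\xi\cdot x$ is constant on the support of any sector of either block. Name the blocks so that $\xi_Y\ne0$.

Fix $0<\varepsilon\le\frac12$, and form a random set $\Xi\subseteq\F_p$ by including each element independently with probability $\varepsilon$. Require $\xi\cdot x\in\Xi$ for sectors of $Y$, and $\xi\cdot x\notin\Xi$ for sectors of $Y'$. Words in two such supports cannot agree outside $J$. Impose these requirements for all pairs and all $J$, using independent random sets.

A fixed pair $(Y,c)$ faces at most $T=|\mathcal Y|N$ requirements. Those with $\xi_Y=0$ have the form $\xi\cdot x\notin\Xi$ and do not involve $y$. They all hold with probability at least $1-T\varepsilon$. For the others, when $p>T$ we can choose one $y_0$ with $\xi_Y\cdot y_0\ne0$ for each of them. Try $y=\beta y_0$ for all $\beta\in\F_p$. Different values of $\beta$ test different elements of each random set. The $p$ trials are thus independent, and each succeeds with probability at least $\varepsilon^T$.

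Hence, for some choice of the random sets, a fraction at least $1-T\varepsilon-(1-\varepsilon^T)^p$ of the pairs $(Y,c)$ admit a valid $y$. Keep one sector for each such pair. Letting $p\to\infty$ and then $\varepsilon\to0$ proves (a).

\emph{Part (b).} Put $t=\lfloor\delta/2\rfloor$ and $s=\delta-t$. By Bertrand's postulate, for large $p$ there is a prime $L\ge b$ with $p/4^{b+1}\le L\le2p/4^{b+1}$. Identify $bL$ of the sites with $[b]\times\F_L$. As blocks, take the $L^s$ graphs of polynomials over $\F_L$ of degree less than $s$. Distinct blocks meet in $v<s$ sites, and at most $\binom bvL^{s-v}$ blocks meet a given block in exactly $v$ sites.

Keep $C(Y,c,0)$ if, for every other block $Y'$, the word $c$ differs from every word of $U_{Y'}$ in more than $t$ sites of $Y'\setminus Y$. A block $Y'$ with $|Y\cap Y'|=v$ excludes a fraction at most
\[
\binom bt\frac{p^{t}\,p^{\delta+k}}{p^{b-v}}=\binom bt p^{v-s}
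\]
of the words $c$. The total excluded fraction is at most
\[
\sum_{v<s}\binom bv\binom bt(L/p)^{s-v}\le4^bL/p\le\tfrac12.
\]
Supports retained for different blocks $Y,Y'$ differ in at least $t+1$ sites of each of $Y\setminus Y'$ and $Y'\setminus Y$, and $2t+2>\delta$. So the code has distance $d$ and $KM\ge\frac12L^sp^{n-2\delta}$. Since $2\delta-s=\lfloor3\delta/2\rfloor$, this proves (b).
\end{proof}

\section{Concluding Remarks}

For long codes with large sites, a common stabilizer group costs exactly $d-1$ qudits of total dimension. Letting the group depend on the classical message removes this cost, and Corollary~\ref{cor:gain} shows that no other hybrid code does better in that limit.

Several questions remain. We have not evaluated $\rho_k$ in general, and we do not know whether non-stabilizer sectors can lower it at fixed length. Proposition~\ref{prop:lift} uses more than $\binom n{d-1}$ qudits per site, and a smaller label register would be valuable. Example~\ref{ex:qutrit} and Theorem~\ref{thm:prime} give gains for single-qudit sites, but we have shown no gain at equal sector dimensions when every site is a single qubit. Finally, for $n=p$ the least redundancy of sector-dependent codes lies between $d-1$ and $\lfloor3(d-1)/2\rfloor+o(1)$, and these agree only for $d=2$.

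\begin{thebibliography}{99}
\bibitem{AG} S. Aaronson and D. Gottesman, Improved simulation of stabilizer circuits, Phys. Rev. A 70, 052328 (2004).
\bibitem{BKK} C. B\'eny, A. Kempf and D. W. Kribs, Generalization of quantum error correction via the Heisenberg picture, Phys. Rev. Lett. 98, 100502 (2007); Quantum error correction of observables, Phys. Rev. A 76, 042303 (2007).
\bibitem{Bla} J. L. Blanchard, A construction for orthogonal arrays with strength $t\ge3$, Discrete Math. 137, 35 (1995).
\bibitem{CS} A. R. Calderbank and P. W. Shor, Good quantum error-correcting codes exist, Phys. Rev. A 54, 1098 (1996).
\bibitem{CC} N. J. Cerf and R. Cleve, Information-theoretic interpretation of quantum error-correcting codes, Phys. Rev. A 56, 1721 (1997).
\bibitem{DKV} G. Dauphinais, D. W. Kribs and M. Vasmer, Stabilizer formalism for operator algebra quantum error correction, Quantum 8, 1261 (2024), arXiv:2304.11442.
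\bibitem{EKN} J. Eidesen, D. W. Kribs and A. Nemec, Hybrid Clifford codes via operator algebra quantum error correction and projective representation theory, arXiv:2606.02531.
\bibitem{Got} D. Gottesman, Class of quantum error-correcting codes saturating the quantum Hamming bound, Phys. Rev. A 54, 1862 (1996).
\bibitem{GBR} M. Grassl, T. Beth and M. R\"otteler, On optimal quantum codes, Int. J. Quantum Inf. 2, 55 (2004).
\bibitem{GHW} M. Grassl, F. Huber and A. Winter, Entropic proofs of Singleton bounds for quantum error-correcting codes, IEEE Trans. Inf. Theory 68, 3942 (2022).
\bibitem{GLZ} M. Grassl, S. Lu and B. Zeng, Codes for simultaneous transmission of quantum and classical information, Proc. IEEE ISIT (2017), arXiv:1701.06963.
\bibitem{Kup} G. Kuperberg, The capacity of hybrid quantum memory, IEEE Trans. Inf. Theory 49, 1465 (2003).
\bibitem{MW} M. Mamindlapally and A. Winter, Singleton bounds for entanglement-assisted classical and quantum error correcting codes, arXiv:2202.02184.
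\bibitem{Nad} P. J. Nadkarni, S. Adonsou, G. Dauphinais, D. W. Kribs and M. Vasmer, Unified and generalized approach to entanglement-assisted quantum error correction, preprint (2024).
\bibitem{NK1} A. Nemec and A. Klappenecker, Infinite families of quantum-classical hybrid codes, arXiv:1911.12260.
\bibitem{NK2} A. Nemec and A. Klappenecker, Encoding classical information in gauge subsystems of quantum codes, arXiv:2012.05896.
\bibitem{Pou} D. Poulin, Stabilizer formalism for operator quantum error correction, Phys. Rev. Lett. 95, 230504 (2005).
\bibitem{SS} R. Salzmann and S. Singh, Transmitting algebras through quantum channels, arXiv:2609.40054.
\bibitem{Wil} R. M. Wilson, Constructions and uses of pairwise balanced designs, Math. Centre Tracts 55, 18 (1974).
\end{thebibliography}

\end{document}
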